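\documentclass[final,3p]{elsarticle}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\usepackage{braket}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\lE}{\mathsf{E}}
\newcommand{\lR}{\mathsf{R}}
\newcommand{\lL}{\mathsf{L}}

\journal{ }

\begin{document}

\begin{frontmatter}

\title{Solving Simon's Problem Exactly with $n+2$ Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Simon's problem} on $n$ bits can be solved with bounded error by $n+O(1)$ quantum queries. The known \emph{exact} algorithms with the standard oracle use about $3n$ queries, because they pay for one round of amplitude amplification per linear equation. Cai and Qiu asked whether this constant can be improved. In this paper, we give an exact algorithm with $n+2$ queries, whose leading constant is optimal. It runs two copies of the sampling process in superposition, one two queries ahead of the other, and uses the early copy to cancel every failure of the late one. The two extra queries of amplitude amplification are then paid once for the whole computation. The same method finds a hidden subgroup of $\mathbb{Z}_q^n$ of known dimension $k$ exactly, with $n-k+2$ queries for odd primes $q$ and $n-k+4$ queries for $q=2$. It also finds an arbitrary hidden subgroup of a finite abelian group $G$ exactly with $(1+o(1))\ell$ queries, where $\ell$ is the number of prime factors of $|G|$ counted with multiplicity. Together with known classical bounds, the separation in exact query complexities for Simon's problem becomes $(1+o(1))n$ versus $(\sqrt2+o(1))\sqrt{2^n}$.
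\end{abstract}

\begin{keyword}
Simon's problem \sep exact query complexity \sep amplitude amplification \sep hidden subgroup problem
\end{keyword}

\end{frontmatter}

\section{Introduction}

The query model is one of the few settings in which quantum and classical computation can be compared unconditionally \cite{BW02}. A \emph{bounded-error} algorithm may fail with a small probability. An \emph{exact} algorithm must always be correct, and it is charged for its worst-case number of queries. It is natural to ask what the stronger requirement costs for a given problem.

Simon's problem \cite{Simon1997} asks for the hidden period of a two-to-one function on $\{0,1\}^n$. Each query of Simon's algorithm produces a random linear equation for the period, and $n+O(1)$ queries suffice with bounded error. Koiran, Nesme and Portier \cite{Koiran2007} proved that $\Omega(n)$ queries are necessary. No fixed number of repetitions makes Simon's algorithm exact, since each new equation may depend on the earlier ones.

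Brassard and H{\o}yer \cite{Brassard1997} gave the first exact algorithm. Cai and Qiu \cite{CQ2018} gave a simpler one and a matching-order classical deterministic algorithm, which established the separation $\Theta(n)$ versus $\Theta(\sqrt{2^n})$. Both quantum algorithms take $3n-3$ queries, and the concluding section of \cite{CQ2018} raises the question of the constant factor. The algorithm of Mihara and Sung \cite{Mihara2003} makes $n-1$ calls, but to a different oracle. The factor $3$ has remained in later work. Bonnetain's concrete analysis \cite{Bonnetain2021} gives about $3n$ queries for the exact variant, and the algorithm of Wu et al.\ \cite{Wu2022} makes $3(n-k)$ queries for a hidden subgroup of known dimension $k$. Imran and Ivanyos \cite{Imran2022} gave exact algorithms for other abelian groups, for example with $O(n\log^2 q)$ queries for $\mathbb{Z}_q^n$ with any modulus $q$. The reason for the factor $3$ is that exact amplitude amplification \cite{Brassard2002} prepares a sample, undoes it, and prepares it again.

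In this paper, we show that Simon's problem can be solved exactly with $n+2$ queries to the standard oracle (Theorem~\ref{thm:main}). This improves on $3n-3$ for every $n\ge3$. For comparison, $n+2$ ordinary samples fail to determine the period with probability at least $1/16$. Our main tool is a form of exact amplitude amplification whose three calls act on three orthogonal branches of the computation. The calls of consecutive amplification steps can then share a query, so that $t$ steps cost $t+2$ queries instead of $3t$. We also apply this tool to hidden subgroups of known dimension (Theorem~\ref{thm:known}) and to arbitrary abelian hidden subgroups (Theorem~\ref{thm:abelian}).

These three upper bounds are the contribution of the paper. To calibrate the first one, we include a short lower bound of $n-\log_2n-7$. It applies Zhandry's recording technique \cite{Zhandry2019}, and we claim no novelty for it. The idea of letting different time steps of a computation share a query in superposition also appears in the work on Las Vegas complexity and transducers \cite{BY2023,BJY2024}, where the resulting algorithms have bounded error.

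Section 2 fixes the model and the problem. Section 3 treats the exact quantum query complexity of Simon's problem, and Section 4 extends the algorithm to other hidden subgroups. Section 5 recalls the classical bounds and states the separation. Section 6 lists what remains open.

\section{Preliminaries}

\subsection{The query model}

A function $f$ with values in $\{0,1\}^m$ is accessed through the oracle
\[
O_f\Ket{x,z}=\Ket{x,z\oplus f(x)},
\]
which is its own inverse. Between queries, an algorithm may apply any unitary that does not depend on $f$.

We use one standard fact. Suppose that a control register selects one of several circuits, each making at most $T$ queries. Then the controlled operation can be implemented with $T$ queries. Indeed, before the $i$-th query, controlled swaps move the arguments of the $i$-th query of the selected circuit into a common query register. A circuit that has no query to make supplies the value register $(H\Ket0)^{\otimes m}$, on which $O_f$ acts trivially. Here $H$ is the Hadamard gate.

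\subsection{Problem description}

Let $m\ge n\ge2$. In Simon's problem we are given $f:\{0,1\}^n\to\{0,1\}^m$ with the promise that, for some $s\ne0^n$, we have $f(x)=f(y)$ exactly when $x\oplus y\in\{0^n,s\}$. The task is to output the \emph{period} $s$. Let $Q_E(n)$ and $D(n)$ denote the exact quantum and the classical deterministic query complexities, in the worst case over $m\ge n$. We write $x\cdot y$ for the inner product modulo $2$.

More generally, a function $f$ on a finite abelian group $G$ \emph{hides} the subgroup $K$ if $f(x)=f(y)$ exactly when $x-y\in K$. Let $W$ be a known subgroup with $K\le W\le G$. \emph{Fourier sampling over $W$} prepares the uniform superposition over $W$, makes one query, and applies the Fourier transform of $W$ to the first register. Measuring that register gives a uniformly random character of $W$ that is trivial on $K$.

\section{Exact quantum query complexity for Simon's problem}

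We first check that the leading constant cannot be less than $1$, and then construct an algorithm that attains it. The algorithm does not depend on the lower bound.

\subsection{The lower bound}

The proof combines the recording technique \cite{Zhandry2019} with a hybrid argument \cite{BBBV1997}.

\begin{thm}\label{thm:lower}
If $m\ge2n$, every exact quantum algorithm for Simon's problem makes at least $n-\log_2n-7$ queries.
\end{thm}

\begin{proof}
Consider an exact algorithm with $T\le n$ queries, and let $P_s$ be the mutually orthogonal projectors of its final measurement. In the Hadamard basis of the value register, a query multiplies $\Ket{x,c}$ by $(-1)^{c\cdot f(x)}$.

Add a register that holds a \emph{table} $d:\{0,1\}^n\to\{0,1\}^m$, initially zero. Let $O$ be the unitary that adds $c$ to $d(x)$ when the query register holds $\Ket{x,c}$. For $s\ne0^n$, define $O_s$ in the same way on tables indexed by the cosets of $\{0^n,s\}$. Let $\Psi$ and $\Psi^s$ be the final states of the algorithm when its queries are replaced by $O$ and by $O_s$.

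By Parseval's identity, $\|P_s\Psi^s\|^2$ is the probability of output $s$ when $f$ takes independent uniform values on the cosets. These values are distinct with probability at least $7/8$, so $\|P_s\Psi^s\|^2\ge7/8$.

Let $\Gamma_s$ be the linear map that sends a table $d$ to the table $\{x,x\oplus s\}\mapsto d(x)\oplus d(x\oplus s)$. Then $O_s\Gamma_s=\Gamma_sO$. Let $\Pi_s$ project onto the tables in which no two nonzero entries have positions differing by $s$. On such tables with at most $t$ nonzero entries, $\Gamma_s$ is at most $2^t$-to-one. Hence $\Gamma_s\Pi_s$ has norm at most $2^{t/2}$ on tables with at most $t$ nonzero entries.

Let $\Lambda_s$ project onto the basis states $\Ket{x,c,d}$ with $d(x\oplus s)\ne0^m$. The operator $O_s\Gamma_s\Pi_s-\Gamma_s\Pi_sO$ vanishes on all other basis states. If $\Phi_t$ is the state just before the $t$-th application of $O$, it follows that
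\[
\|(O_s\Gamma_s\Pi_s-\Gamma_s\Pi_sO)\Phi_t\|\le2\cdot2^{t/2}\|\Lambda_s\Phi_t\|.
\]
Moreover $\sum_s\|\Lambda_s\Phi_t\|^2\le T$, since the tables have at most $T$ nonzero entries. Summing over the queries with the triangle inequality gives
\[
\Big(\sum_s\|\Psi^s-\Gamma_s\Pi_s\Psi\|^2\Big)^{1/2}\le2\sqrt T\sum_{t=1}^T2^{t/2}\le7\sqrt T\,2^{T/2}.
\]
Also $\sum_s\|P_s\Gamma_s\Pi_s\Psi\|^2\le2^T\sum_s\|P_s\Psi\|^2\le2^T$. Therefore
\[
2^{n-1}\le\tfrac78(2^n-1)\le(1+7\sqrt T)^2\,2^T\le64n\,2^T.\qedhere
\]
\end{proof}

\subsection{The upper bound}

The algorithm has a \emph{lane register} with basis states $\Ket\lE$, $\Ket\lR$ and $\Ket\lL$, standing for early, returning and late. The early lane draws a sample. Its failure amplitude and a part of its success amplitude move to the returning lane, where the sampling is undone. They then join the late lane just before that lane draws the same sample. We will choose the amplitudes so that the failure cancels.

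An operator is \emph{confined} to a set of lanes if it preserves the subspace in which the lane register lies in that set, and is the identity on the other lanes. Operators confined to disjoint sets of lanes commute.

\begin{mydef}
A \emph{$T$-query stage} is a product $\mathcal{L}\mathcal{M}\mathcal{R}\mathcal{S}\mathcal{E}$ of unitaries with the following properties.
\begin{enumerate}[(1)]
\item $\mathcal E$, $\mathcal R$ and $\mathcal L$ each apply a circuit with at most $T$ queries to the other registers, controlled on the lane being $\lE$, $\lR$ and $\lL$ respectively.
\item The \emph{split} $\mathcal S$ is confined to $\{\lE,\lR\}$, the \emph{merge} $\mathcal M$ is confined to $\{\lR,\lL\}$, and neither makes a query.
\end{enumerate}
\end{mydef}

A single stage takes $3T$ queries, but consecutive stages can overlap.

\begin{lem}\label{lem:pipe}
A product of $t$ stages, each a $T$-query stage, can be implemented with $(t+2)T$ queries.
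\end{lem}

\begin{proof}
Index the stages by $1,\dots,t$ in order of application, and let operators with any other index be the identity. For $i=1,\dots,t+2$, apply
\begin{equation}\label{eq:round}
\mathcal S_i\,\mathcal M_{i-1}\,(\mathcal L_{i-2}\,\mathcal R_{i-1}\,\mathcal E_i).
\end{equation}
The three operators in parentheses are selected by different values of the lane register, so together they take $T$ queries. In this schedule, the operators that involve each lane are applied in the following orders:
\begin{align*}
\lE&:\quad\mathcal E_1,\mathcal S_1,\mathcal E_2,\mathcal S_2,\dots\\
\lR&:\quad\mathcal S_1,\mathcal R_1,\mathcal M_1,\mathcal S_2,\mathcal R_2,\mathcal M_2,\dots\\
\lL&:\quad\mathcal M_1,\mathcal L_1,\mathcal M_2,\mathcal L_2,\dots
\end{align*}
These are also their orders in the product of the stages. Thus any two operators whose order has changed are confined to disjoint sets of lanes, and they commute. The two products are equal.
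\end{proof}

From now on, we analyze the stages one after another and use Lemma~\ref{lem:pipe} only to count queries. For $0\le p\le1$, put
\[
\Ket{\lambda(p)}=\sqrt p\Ket\lE+\sqrt{1-p}\Ket\lL .
\]
We call $p$ the \emph{weight} of this lane state.

\begin{lem}\label{lem:cancel}
Let $\mathcal A$ be a unitary circuit with $T$ queries on a work register. Partition the computational basis of that register into classes, independently of $f$. Let $\Ket{\psi_j}$ be the projection of $\mathcal A\Ket0$ onto class $j$, and put $a_j=\braket{\psi_j|\psi_j}$. Given $p\in(0,1]$ and a weight $p'_j\in[0,1]$ for each class, there is a $T$-query stage with the following property. For every $f$ such that
\begin{equation}\label{eq:balance}
4p\sum_ja_j(1-p'_j)=1,
\end{equation}
the stage maps
\begin{equation}\label{eq:action}
\Ket{\lambda(p)}\Ket0\ \longmapsto\ \sum_j2\sqrt{p(1-p'_j)}\,\Ket{\lambda(p'_j)}\Ket{\psi_j}.
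\end{equation}
In particular, every class with $p'_j=1$ has amplitude zero in the output.
\end{lem}

\begin{proof}
Put $w=1/(2\sqrt p)$ and $u=w-\sqrt p$, so that $u^2+(1-p)=w^2$. Define the five operators as follows.
\begin{itemize}
\item $\mathcal E$, $\mathcal R$ and $\mathcal L$ apply $\mathcal A$, $\mathcal A^\dagger$ and $\mathcal A$ in their respective lanes.
\item On class $j$, the split $\mathcal S$ rotates $\Ket\lE$ to $2\sqrt{p'_j(1-p'_j)}\Ket\lE+(1-2p'_j)\Ket\lR$.
\item If the work register is $\Ket0$, the merge $\mathcal M$ rotates $u\Ket\lR+\sqrt{1-p}\Ket\lL$ to $w\Ket\lL$. On every other basis state of the work register, it exchanges $\Ket\lR$ and $\Ket\lL$.
\end{itemize}

After $\mathcal E$ and $\mathcal S$, the early lane contains
\begin{equation}\label{eq:early}
2\sqrt p\sum_j\sqrt{p'_j(1-p'_j)}\Ket{\psi_j},
\end{equation}
and the remaining operators leave it unchanged. The late lane still contains $\sqrt{1-p}\Ket0$. The returning lane contains
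\[
\Ket\kappa=\sqrt p\sum_j(1-2p'_j)\Ket{\psi_j}.
\]
By \eqref{eq:balance} and $\sum_ja_j=1$,
\[
\Bra0\mathcal A^\dagger\Ket\kappa=\sqrt p\sum_ja_j(1-2p'_j)=\sqrt p\Big(\frac1{2p}-1\Big)=u.
\]
Hence, after $\mathcal R$, the returning lane contains $\mathcal A^\dagger\Ket\kappa=u\Ket0+\Ket\xi$ with $\Ket\xi$ orthogonal to $\Ket0$. The merge empties this lane and leaves
\[
w\Ket0+\Ket\xi=\mathcal A^\dagger\Ket\kappa+\sqrt p\Ket0
\]
in the late lane. Finally, $\mathcal L$ turns this vector into
\[
\Ket\kappa+\sqrt p\,\mathcal A\Ket0=2\sqrt p\sum_j(1-p'_j)\Ket{\psi_j}.
\]
Together with \eqref{eq:early}, this is \eqref{eq:action}.
\end{proof}

Each stage of our algorithms has a fresh work register. We call the computational basis contents of the earlier work registers the \emph{history}. A stage may be chosen according to the history, since a family of $T$-query stages controlled on the history is again a $T$-query stage. Between stages, the state will have the form
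\[
\sum_hc_h\Ket{\lambda(p(h))}\Ket h\Ket0 ,
\]
where the weight $p(h)$ is a known function of the history $h$. So it is enough to follow one history at a time.

\begin{rmk}
With one success class of probability $a$ and one failure class of weight $1$, condition \eqref{eq:balance} says that the new weight is $p'=1-1/(4ap)$. For $p=1$, the requirement $p'\ge0$ is the familiar condition $a\ge1/4$ for one round of exact amplitude amplification \cite{Brassard2002}. For several stages, the equations $1/(4a_i)=p_{i-1}(1-p_i)$ are those of a chain sequence in the theory of continued fractions \cite{Chihara1978}. When $a=1$, the weight $1/2$ is a fixed point. This explains why a long sequence of nearly certain steps can be run without using up the early lane.
\end{rmk}

We now turn to Simon's problem. The last few equations are far from certain, and we need a slightly better sampler to handle them. We first query $v_0=f(0^n)$.

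Suppose that the history determines a subspace $W$ of dimension $r\ge3$ that contains $s$. Fix a linear bijection $\iota:\{0,1\}^r\to W$, and put $g=f\circ\iota$, $s'=\iota^{-1}(s)$ and $M=2^r$. Let $\mathcal A_W$ be the one-query circuit that prepares
\[
\frac1{\sqrt{M-1}}\sum_{x\ne0^r}\Ket{x,g(x)}
\]
and then applies $H^{\otimes r}$ to the first register if the second register differs from $v_0$. We divide the outcomes $\Ket{y,v}$ into three classes:
\[
\text{\emph{period}: }v=v_0;\qquad
\text{\emph{equation}: }v\ne v_0,\ y\ne0^r;\qquad
\text{\emph{failure}: }v\ne v_0,\ y=0^r.
\]

\begin{lem}\label{lem:sample}
A period outcome has $y=s'$, and an equation outcome has $y\cdot s'=0$. The probabilities of these two classes are respectively
\[
\alpha_r=\frac1{M-1},\qquad\beta_r=\frac{(M-2)^2}{M(M-1)}.
\]
\end{lem}

\begin{proof}
The only nonzero $x$ with $g(x)=v_0$ is $s'$, which gives $\alpha_r$. Each of the other $M/2-1$ cosets $\{x,x\oplus s'\}$ has its own value and contributes
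\[
\frac2{\sqrt{M(M-1)}}\sum_{y:\,y\cdot s'=0}(-1)^{x\cdot y}\Ket{y,g(x)}.
\]
There are $M/2-1$ nonzero strings $y$ in this sum. Hence $\beta_r=4(M/2-1)^2/(M(M-1))$.
\end{proof}

A period outcome solves the problem. An equation outcome replaces $W$ by its subspace $\iota(\{x:x\cdot y=0\})$, which has dimension $r-1$ and contains $s$. When the dimension reaches $2$, we finish with a special stage that needs only a small weight.

\begin{lem}\label{lem:last}
Suppose that $v_0$ and a subspace $W=\{0^n,a,b,c\}$ containing $s$ are known. There is a one-query stage that, started in the lane state $\Ket{\lambda(1/13)}$, outputs $s$ with certainty.
\end{lem}

\begin{proof}
Let $v_1\ne v_0$ be the common value of $f$ on $W\setminus\{0^n,s\}$. We use a register $X$ with basis indexed by $W$ and two value registers $V$ and $V'$, all initially zero.

The operator $\mathcal E$ writes $f(a)$ into $V$, and $\mathcal S$ exchanges the lanes $\lE$ and $\lR$. The operator $\mathcal R$ writes $f(b)$ into $V'$. It then applies the phase $-1$ and a permutation of basis states that acts, for all $v\ne v_0$, as
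\[
\Ket{0,v_0,v}\mapsto\Ket{a,v_0\oplus v,0},\qquad
\Ket{0,v,v_0}\mapsto\Ket{b,v_0\oplus v,0},\qquad
\Ket{0,v,v}\mapsto\Ket{c,v_0\oplus v,0}.
\]
Such a permutation exists because this assignment is injective. The three cases correspond to $s=a$, $s=b$ and $s=c$. So, omitting $V'$, the returning lane now contains $-\Ket{s,v_0\oplus v_1}/\sqrt{13}$.

The merge first prepares $\Ket\mu=(\Ket a+\Ket b+\Ket c)/\sqrt3$ in register $X$ of the late lane. It then exchanges $\lR$ and $\lL$ if $V$ is nonzero. The whole state is now in the late lane and equals
\[
\frac1{\sqrt{13}}\Big(2\sum_{x\in\{a,b,c\}}\Ket{x,0}-\Ket{s,v_0\oplus v_1}\Big).
\]
The operator $\mathcal L$ first applies $O_f$ to $X$ and $V$. With the reflection $\mathcal D=2\Ket\mu\Bra\mu-I$, the result is
\[
\frac1{\sqrt{13}}\Big(2\Ket{s,v_0}+\big(2\Ket a+2\Ket b+2\Ket c-3\Ket s\big)\Ket{v_1}\Big)
=\frac{2\Ket s\Ket{v_0}+3(\mathcal D\Ket s)\Ket{v_1}}{\sqrt{13}}.
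\]
It then applies $\mathcal D$ to $X$ if $V\ne v_0$. Since $\mathcal D^2=I$, the register $X$ ends in the state $\Ket s$.
\end{proof}

We give weight $0$ to the period class, weight $p_{r-1}$ to the equation class, and weight $1$ to the failure class. Condition \eqref{eq:balance} and Lemma~\ref{lem:last} then lead to the sequence
\begin{equation}\label{eq:weights}
p_2=\frac1{13},\qquad p_r=\frac1{4\big(\alpha_r+\beta_r(1-p_{r-1})\big)}\quad(r\ge3).
\end{equation}
It remains to check that these numbers are valid weights for every $r$.

\begin{lem}\label{lem:weights}
For all $r\ge2$, we have $0<p_r\le\frac12-2^{-r}$.
\end{lem}

\begin{proof}
The claim is clear for $r=2$. Since $\alpha_3=1/7$ and $\beta_3=9/14$, we have $p_3=91/268<3/8$. Let $r\ge4$ and $M=2^r$. By induction, $1-p_{r-1}\ge(M+4)/(2M)$. Thus $p_r>0$ and
\[
\frac{1/2-1/M}{p_r}
\ge\frac{2(M-2)}M\cdot\frac{2M^2+(M-2)^2(M+4)}{2M^2(M-1)}
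=1+\frac{M^3-16M^2+40M-32}{M^3(M-1)}.
\]
The last fraction is positive for $M\ge16$.
\end{proof}

Algorithm~\ref{alg:main} puts the pieces together. A history is called \emph{solved} if it contains a period outcome, and \emph{open} otherwise.

\begin{algorithm}
\caption{\strut Exact algorithm for Simon's problem}
\label{alg:main}
\begin{algorithmic}[1]
\Procedure{PipelinedSimon}{integer $n$, integer $m$, operator $O_f$}\strut
\State Query $v_0\gets f(0^n)$
\State Prepare the lane state $\Ket{\lambda(p_n)}$; the empty history has $W=\{0,1\}^n$
\For{$r\gets n,n-1,\dots,3$}
\State On open histories, apply the stage of Lemma~\ref{lem:cancel} to $\mathcal A_W$, with $p=p_r$
\Statex \hspace{4.5em}and weights $0$, $p_{r-1}$, $1$ for the period, equation and failure classes
\EndFor
\State On open histories, apply the stage of Lemma~\ref{lem:last}
\State Measure all registers and \Return the period that they record
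\EndProcedure
\Statex The stages are executed coherently, in the overlapping schedule \eqref{eq:round}.\strut
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
For all $m\ge n\ge2$, Simon's problem is solved by an exact quantum algorithm with $n+2$ queries.
\end{thm}

\begin{proof}
We claim that, before the stage with index $r$, every history with nonzero amplitude has one of two forms. Either it is solved and determines $s$, or it is open, determines an $r$-dimensional subspace containing $s$, and has lane state $\Ket{\lambda(p_r)}$.

This holds for $r=n$. Solved histories are left unchanged by later stages. For an open history and $r\ge3$, Lemmas~\ref{lem:sample} and~\ref{lem:weights} and equation \eqref{eq:weights} verify the hypotheses of Lemma~\ref{lem:cancel}. The failure class therefore disappears, the period class gives solved histories, and the equation class gives open histories of dimension $r-1$ and weight $p_{r-1}$. This proves the claim for all $r\ge2$. At $r=2$, Lemma~\ref{lem:last} finds $s$ on every open history.

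There are $n-1$ one-query stages, which take $n+1$ queries by Lemma~\ref{lem:pipe}. One more query was used for $v_0$.
\end{proof}

\begin{rmk}
With arbitrary one-qubit gates and controlled-NOT gates, the circuit has size polynomial in $n$ and $m$. The map $\iota$ is computed reversibly from the history by Gaussian elimination, and all rotation angles are fixed in advance. The decision version, in which $f$ may instead be one-to-one, takes $n+3$ queries: evaluate $f$ on the nonzero candidate returned and compare the value with $v_0$.
\end{rmk}

\section{Exact quantum query complexity for hidden subgroups}

Lemmas~\ref{lem:pipe} and~\ref{lem:cancel} use no special property of Simon's problem. We apply them first when the order of the hidden subgroup is known, and then when it is not.

\subsection{Subgroups of known dimension}

\begin{thm}\label{thm:known}
Let $q$ be a prime and let $0\le k<n$ be known. A hidden subgroup $K\le\mathbb Z_q^n$ of dimension $k$ can be found exactly with $n-k+2$ queries if $q\ge3$, and with $n-k+4$ queries if $q=2$.
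\end{thm}

\begin{proof}
Suppose that the history determines a subspace $W\supseteq K$ with $\dim(W/K)=j\ge1$. Fourier sampling over $W$ returns a nontrivial character with probability $1-q^{-j}$. The kernel of that character contains $K$ and has dimension one less than $W$. We apply Lemma~\ref{lem:cancel} with initial weight $p_j$, weight $p_{j-1}$ for nontrivial characters, and weight $1$ for the trivial character. Condition \eqref{eq:balance} becomes
\begin{equation}\label{eq:known}
p_j=\frac1{4(1-q^{-j})(1-p_{j-1})}.
\end{equation}

Let $q\ge3$ and put $p_0=0$. We claim that $0<p_j\le\frac12-\frac38\,3^{-j}$ for $j\ge1$. For $j=1$, equation \eqref{eq:known} gives $p_1\le3/8$. For $j\ge2$, put $\theta=3^{-j}\le1/9$. By induction,
\[
\frac{1/2-3\theta/8}{p_j}\ge(1-\theta)\Big(1+\frac{9\theta}4\Big)\Big(1-\frac{3\theta}4\Big)
=1+\frac\theta2-\frac{51\theta^2}{16}+\frac{27\theta^3}{16}\ge1.
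\]
So all the weights are valid. The stages $j=n-k,\dots,1$ end with $W=K$, and they take $n-k+2$ queries by Lemma~\ref{lem:pipe}.

For $q=2$, the weights $p_j=(2^{j-1}-1)/(2^j-1)$, $j\ge1$, satisfy \eqref{eq:known} for $j\ge2$. The stages $j=n-k,\dots,2$ take at most $n-k+1$ queries and end in the lane state $\Ket\lL$. Rotate this state to $\Ket{\lambda(1/2)}$. One further stage, with success probability $1/2$ and success weight $0$, gives the last equation with three more queries.
\end{proof}

\subsection{Arbitrary subgroups}

If $|K|$ is unknown, the success probability of a sample is unknown as well. However, the merge in Lemma~\ref{lem:cancel} depends only on $p$, and the split acts after the outcome has been produced. It therefore suffices that a successful outcome reveals its own success probability. We arrange this by sampling in blocks.

For a finite abelian group $A$, let $\ell(A)$ be the number of prime factors of $|A|$, counted with multiplicity. Assume that $v_0=f(0)$ and subgroups $U\le K\le W$ of $G$ are known. Given positive integers $z$ and $b$, a \emph{block} consists of the following steps.
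\begin{enumerate}[Step 1.]
\item By a fixed rule, choose $Z$ with $U\le Z\le W$ and $\ell(Z/U)=\min\{z,\ell(W/U)\}$. Put $C=Z$.
\item Draw characters $\chi$ by Fourier sampling over $G$. If $\chi$ is trivial on $C$, call it \emph{redundant}. Otherwise, replace $C$ by $C\cap\ker\chi$. Stop at the $b$-th redundant character.
\item Query $f$ at representatives of at most $\ell(C/U)$ generators of $C/U$. The block \emph{succeeds} if all the values equal $v_0$. In that case, put $U'=C$, and let $W'$ be the intersection of $W$ with the kernels of all the characters drawn.
\end{enumerate}

\begin{lem}\label{lem:block}
A block makes at most $z+b$ queries. If it succeeds, then $C=Z\cap K$, $U'\le K\le W'$, and
\[
\ell(W'/U')\le\max\{0,\ell(W/U)-z\}.
\]
For fixed $b$, its success probability is a function $a(Z,Z\cap K)$ of $Z$ and $Z\cap K$ alone, and is at least $1-8(2/3)^b$.
\end{lem}

\begin{proof}
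We always have $C\ge Z\cap K\ge U$, so the block succeeds exactly when the final $C$ equals $Z\cap K$. At most $\ell(Z/C)$ characters are not redundant. The number of queries is thus at most $b+\ell(Z/C)+\ell(C/U)\le b+z$. Since $W'\cap Z=C$, the group $W'/C$ embeds in $W/Z$, which gives the bound on $\ell(W'/U')$.

The restrictions of the samples to $Z$ are independent uniform characters of $Z/(Z\cap K)$. Hence the success probability depends only on $Z$ and $Z\cap K$.

Imagine continuing Step 2 until $C=Z\cap K$, and let $N$ be the number of redundant characters seen before then. The block fails exactly when $N\ge b$. While $\ell(C/(Z\cap K))=j\ge1$, each sample is redundant with probability $\theta=|Z\cap K|/|C|\le2^{-j}$. Given the past, the number $N_j$ of redundant samples at this value of $j$ is geometric, and
\[
\mathbb E\,(3/2)^{N_j}=\frac{1-\theta}{1-3\theta/2}\le1+2\theta\le1+2^{1-j}.
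\]
Each value of $j$ is visited at most once, so $\mathbb E\,(3/2)^N\le\prod_{j\ge1}(1+2^{1-j})\le e^2<8$. Markov's inequality completes the proof.
\end{proof}

\begin{thm}\label{thm:abelian}
Let $G$ be a finite abelian group with $\ell=\ell(G)\ge2$. An arbitrary hidden subgroup of $G$ can be found exactly with $\ell+O(\sqrt{\ell\log\ell})$ queries, where the implied constant is absolute.
\end{thm}

\begin{proof}
Put $z=\lceil\sqrt{\ell\log_2\ell}\,\rceil$ and $t=\lceil\ell/z\rceil$. Let $b=O(\log\ell)$ be the least integer with $8(2/3)^b\le1/(4t^2)$. Query $v_0$, and start with $U=\{0\}$, $W=G$ and weight $1$.

We apply $t$ stages from Lemma~\ref{lem:cancel}. In each, $\mathcal A$ is a block with its measurements deferred and its whole transcript kept. We maintain the invariant that, when $j$ stages remain, the weight $p$ is determined by the history and satisfies $j/(2j+1)\le p\le1$.

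Let $j\ge1$. The successful transcripts with final subgroup $C$ form one class, which receives the weight
\[
p'_C=1-\frac1{4p\,a(Z,C)}.
\]
All other basis states form a class of weight $1$. These weights are defined without knowledge of $K$. Lemma~\ref{lem:block} gives $a(Z,C)\ge1-1/(4j^2)$ for every $C$ with $U\le C\le Z$, so
\[
1\ge p'_C\ge1-\frac{2j+1}{4j\,(1-1/(4j^2))}=\frac{j-1}{2j-1}.
\]
Thus the weights are valid and the invariant is preserved.

The only successful class with nonzero amplitude is $C=Z\cap K$, and its probability is $a(Z,C)$. Hence \eqref{eq:balance} holds, and the stage removes all failures. After $t$ stages, every history with nonzero amplitude has $U=K=W$. By Lemma~\ref{lem:pipe}, the number of queries is
\[
1+(t+2)(z+b)=\ell+O(z+b+\ell b/z)=\ell+O(\sqrt{\ell\log\ell}).\qedhere
\]
\end{proof}

In particular, $n+O(\sqrt{n\log n})$ queries suffice for every subgroup of $\mathbb Z_2^n$, which is the general form of Simon's problem studied in \cite{Brassard1997}. Theorem~\ref{thm:abelian} concerns queries only, and we make no claim about its gate complexity.

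\section{Exact classical query complexity for Simon's problem}

The classical bounds are known, and we recall them in order to state the separation.

For the lower bound, we use the counting argument of \cite{CQ2018,Nayak2022}. Answer the queries of a deterministic algorithm with distinct values. If two nonzero strings are not of the form $x\oplus y$ for queried points $x$ and $y$, both remain possible periods. Hence $\binom{D(n)}2\ge2^n-2$.

For the upper bound, it suffices to query a set $Y$ with $Y\oplus Y=\{0,1\}^n$. Cai and Qiu constructed such a set of size $2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}-1$. By a recent theorem of Li, Li and Luo \cite[Theorem 1.2, with $g=1$ and $G=\mathbb Z_2^n$]{LLL2026}, there is one of size $(1+o(1))\sqrt{2^{n+1}}$. Combining these facts with Theorems~\ref{thm:lower} and~\ref{thm:main} gives the separation.

\begin{col}
The exact query complexities of Simon's problem satisfy
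\[
n-\log_2n-7\le Q_E(n)\le n+2,\qquad D(n)=(\sqrt2+o(1))\sqrt{2^n}.
\]
In particular, $D(n)=\Omega(2^{Q_E(n)/2})$.
\end{col}

The earlier bound $Q_E(n)\le3n-3$ gave only $D(n)=\Omega(2^{Q_E(n)/6})$.

\section{Concluding remarks}

We have reduced the cost of solving Simon's problem exactly from $3n-3$ to $n+2$ queries. Exactness therefore costs at most three queries more than the $n-1$ that Simon's algorithm uses in its luckiest run, and the leading constant of the exact quantum query complexity is $1$.

We have not determined $Q_E(n)$ itself. In particular, we do not know whether the initial query for $f(0^n)$ can be avoided, which would give $n+1$. We also do not know whether the overhead in Theorem~\ref{thm:abelian} can be reduced to a constant when the order of the subgroup is unknown. Finally, Lemmas~\ref{lem:pipe} and~\ref{lem:cancel} apply to other sequences of steps whose failures can be recognized, and they may remove the factor $3$ from further exact algorithms.

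\begin{thebibliography}{99}

\bibitem{BW02} H. Buhrman, R. de Wolf, Complexity measures and decision tree complexity: a survey, Theoret. Comput. Sci. 288 (2002) 21--43.

\bibitem{Simon1997} D. R. Simon, On the power of quantum computation, SIAM J. Comput. 26 (1997) 1474--1483.

\bibitem{Koiran2007} P. Koiran, V. Nesme, N. Portier, A quantum lower bound for the query complexity of Simon's problem, ICALP 2005, 1287--1298; arXiv:quant-ph/0501060.

\bibitem{Brassard1997} G. Brassard, P. H{\o}yer, An exact quantum polynomial-time algorithm for Simon's problem, ISTCS 1997, 12--23; arXiv:quant-ph/9704027.

\bibitem{CQ2018} G. Cai, D. Qiu, Optimal separation in exact query complexities for Simon's problem, J. Comput. System Sci. 97 (2018) 83--93; arXiv:1610.01920.

\bibitem{Mihara2003} T. Mihara, S. C. Sung, Deterministic polynomial-time quantum algorithms for Simon's problem, Comput. Complexity 12 (2003) 162--175.

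\bibitem{Bonnetain2021} X. Bonnetain, Tight bounds for Simon's algorithm, LATINCRYPT 2021.

\bibitem{Wu2022} Z. Wu, D. Qiu, J. Tan, H. Li, G. Cai, Quantum and classical query complexities for generalized Simon's problem, arXiv:1905.08549.

\bibitem{Imran2022} M. Imran, G. Ivanyos, An exact quantum hidden subgroup algorithm and applications to solvable groups, arXiv:2202.04047.

\bibitem{Brassard2002} G. Brassard, P. H{\o}yer, M. Mosca, A. Tapp, Quantum amplitude amplification and estimation, Contemp. Math. 305 (2002) 53--74.

\bibitem{Zhandry2019} M. Zhandry, How to record quantum queries, and applications to quantum indifferentiability, CRYPTO 2019.

\bibitem{BY2023} A. Belovs, D. Yolcu, One-way ticket to Las Vegas and the quantum adversary, arXiv:2301.02003.

\bibitem{BJY2024} A. Belovs, S. Jeffery, D. Yolcu, Taming quantum time complexity, arXiv:2311.15873.

\bibitem{BBBV1997} C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani, Strengths and weaknesses of quantum computing, SIAM J. Comput. 26 (1997) 1510--1523.

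\bibitem{Chihara1978} T. S. Chihara, An Introduction to Orthogonal Polynomials, Gordon and Breach, 1978.

\bibitem{Nayak2022} A. Nayak, Deterministic algorithms for the hidden subgroup problem, arXiv:2104.14436.

\bibitem{LLL2026} S. Li, Y. Li, G. Luo, Asymptotically optimal difference bases in finite abelian groups, arXiv:2612.50646.

\end{thebibliography}

\end{document}
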